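\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the cumulant expansion of the probability of nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Select the vertices of a hypergraph independently at random. Mousset, Noever,
  Panagiotou, and Samotij showed that the logarithm of the probability that the
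  selected set contains no edge is approximated, to any given order, by an
  alternating sum of joint cumulants of the edge indicators. We give a short
  proof of their theorem. The Harris inequality bounds the derivatives of the
  logarithm of a generating function, and Taylor's theorem, applied to one
  variable at a time, then produces each cumulant exactly once. The proof gives
  an explicit constant and fewer error terms, and it assumes only that the
  probability of each single edge is bounded away from one.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite hypergraph $\Gamma=(\Omega,\cX)$ with non-empty edges and a
vector $\p\in(0,1)^\Omega$. Select the vertices independently, $\omega$ with
probability $p_\omega$, and call the resulting set $\Omega_\p$. How likely is it
that no edge is selected in its entirety? Many classical problems take this
form.

\begin{example}\label{ex:basic}
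  Let all $p_\omega$ be equal to $p$. When $\Omega=E(K_n)$ and $\cX$ consists of
  the triangles, the event in question is that the random graph $G_{n,p}$ is
  triangle-free. When $\Omega=[n]=\{1,\dotsc,n\}$ and $\cX$ consists of the
  arithmetic progressions of a given length, it is that a random set of integers
  avoids all such progressions.
\end{example}

List the edges as $\gamma_1,\dotsc,\gamma_N$. Put $X_i=1$ if
$\gamma_i\subseteq\Omega_\p$ and $X_i=0$ otherwise, and let $X=\sum_i X_i$.
Mousset, Noever, Panagiotou, and Samotij~\cite{MNPS} found an expansion of
$\log\Pr[X=0]$ in terms of the joint cumulants of the $X_i$. The purpose of this
paper is to give a short proof of their theorem, in a stronger form.

\subsection{The inequalities of Harris and Janson}

Apart from calculus, the only result used in our proofs is the following.

\begin{theorem}[Harris~\cite{Harris}]
  Let $Y$ and $Y'$ be real-valued functions of $\Omega_\p$, with $Y$
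  non-increasing. Then $\E[YY']\ge\E[Y]\E[Y']$ if $Y'$ is non-increasing, and
  $\E[YY']\le\E[Y]\E[Y']$ if $Y'$ is non-decreasing.
\end{theorem}

One consequence is that $\Pr[X=0]\ge\prod_i(1-\E[X_i])$. In the other direction,
Janson's inequality~\cite{JLR} gives $\Pr[X=0]\le\exp(-\E[X]+\Delta_2)$, where
$\Delta_2$ is the expected number of pairs of intersecting edges inside
$\Omega_\p$. Thus, writing $\delta_1=\sum_i\E[X_i]^2$, we have
\begin{equation}\label{eq:janson}
  \log\Pr[X=0]=-\E[X]+O(\delta_1+\Delta_2)
\end{equation}
whenever the $\E[X_i]$ are bounded away from one. For the triangles of
Example~\ref{ex:basic}, this error term tends to zero only if $p=o(n^{-4/5})$. To
go further, one has to account for larger groups of overlapping edges.

\subsection{Clusters and their cumulants}

Our notation is essentially that of~\cite{MNPS}. Two distinct indices
$i,j\in[N]$ are \emph{neighbours} if $\gamma_i\cap\gamma_j\ne\emptyset$; this
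defines the \emph{dependency graph} $G_\Gamma$. A \emph{cluster} is a non-empty
subset of $[N]$ that induces a connected subgraph of $G_\Gamma$, and $\cC_j$ is
the family of clusters of size $j$. Let $\Pi(W)$ stand for the set of partitions
of a set $W$. For non-empty $W\subseteq[N]$, put
\begin{gather*}
  \Delta(W)=\E\Big[\prod_{i\in W}X_i\Big],\qquad
  \delta(W)=\Delta(W)\cdot\max_{i\in W}\E[X_i],\\
  \kappa(W)=\sum_{\pi\in\Pi(W)}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{P\in\pi}\Delta(P).
\end{gather*}
The last quantity is the \emph{joint cumulant} of the variables $X_i$ with
$i\in W$. Summing over the clusters of a given size, we obtain
\[
  \Delta_j=\sum_{W\in\cC_j}\Delta(W),\qquad
  \delta_j=\sum_{W\in\cC_j}\delta(W),\qquad
  \kappa_j=\sum_{W\in\cC_j}\kappa(W).
\]
In particular, $\kappa_1=\E[X]$, while $\delta_1$ and $\Delta_2$ have the same
meaning as in~\eqref{eq:janson}.

\subsection{The main result}

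Let $\rho_k$ be the maximum, over all $V\subseteq[N]$ with $1\le|V|\le k$, of the
probability that $X_i=1$ for some $i$ that lies in $V$ or has a neighbour in $V$.
The main theorem of~\cite{MNPS}, in its general form, reads as follows.

\begin{theorem}[{\cite[Theorem~11]{MNPS}}]\label{thm:mnps}
  Given an integer $k\ge1$ and $\eps\in(0,1)$, one can find $K=K(k,\eps)$ such
  that all $\Gamma$ and $\p$ with $\rho_{k+1}\le1-\eps$ satisfy
  \[
    \Big|\log\Pr[X=0]-\sum_{j=1}^k(-1)^j\kappa_j\Big|
    \le K\Big(\sum_{j=1}^K\delta_j+\sum_{j=k+1}^K\Delta_j\Big).
  \]
\end{theorem}

The applications in~\cite{MNPS} rest on two asymptotic versions of this result,
Theorems~9 and~10 there, in which the error term is $O(\delta_1+\Delta_{k+1})$.
Each of them assumes that $\max_\omega p_\omega\to0$ and that $\Gamma$ satisfies
a local sparsity condition. The authors suggest that such assumptions might be
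dispensable. We confirm this: the hypothesis of~\eqref{eq:janson} is enough at
every order.

\begin{theorem}\label{thm:clean}
  Let $k\ge1$ be an integer and let $\eps\in(0,1)$. If $\E[X_i]\le1-\eps$ for
  all $i\in[N]$, then
  \[
    \Big|\log\Pr[X=0]-\sum_{j=1}^k(-1)^j\kappa_j\Big|
    \le\Big(\frac{2k+2}{\eps}\Big)^{k+1}(\delta_1+\Delta_{k+1}).
  \]
\end{theorem}

The remaining hypothesis cannot be dropped, as is shown by a single edge whose
probability tends to one. Both theorems follow from the next estimate.

\begin{theorem}\label{thm:main}
  Let $k\ge1$ be an integer and let $\eps\in(0,1)$. If $\E[X_i]\le1-\eps$ for
  all $i\in[N]$, then
  \[
    \Big|\log\Pr[X=0]-\sum_{j=1}^k(-1)^j\kappa_j\Big|
    \le\Big(\frac{k+1}{\eps}\Big)^{k+1}(\delta_1+\dotsb+\delta_k+\Delta_{k+1}).
  \]
\end{theorem}

Section~\ref{sec:deductions} contains the two deductions.
Section~\ref{sec:proof}, which can be read first, contains the entire proof of
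Theorem~\ref{thm:main}.

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:mnps} known to us is the original
one; see \cite[Remark~2.1]{MR} for a brief account of the approach. It writes
$\Pr[X=0]$ as a product of conditional probabilities and expands these
recursively by means of Bonferroni inequalities and geometric series. The
cumulants are then recovered through identities between sums over several classes
of set partitions. In our proof, the quantities carried through the induction are
derivatives of a logarithm, so they are cumulants from the outset. This removes
both the series expansions and the partition identities.

Several ingredients are borrowed. Imposing the constraints $X_i=0$ one at a time,
and controlling their effect by the Harris inequality, is the idea of Boppana and
Spencer~\cite{BS}, on which~\cite{MNPS} also builds. The moment
inequalities~\eqref{eq:moments} below are used in~\cite{MNPS} for the same
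purpose as here. Janson's own proof of his inequality~\cite{JLR} studies
$\log\E[e^{-sX}]$, which is the restriction of our function $f$ to the diagonal,
up to a change of variable. Finally, branching on whether a neighbour is included
or discarded is a standard way of listing the connected subgraphs of a graph.

Taylor series of logarithms of partition functions are known in statistical
physics as cluster expansions; see Scott and Sokal~\cite{SS}.
Zhang~\cite{Zhang} derived such a formal expansion for $\log\Pr[X=0]$ and applied
it to the probability that a random hypergraph is linear; see
also~\cite{ZhangThesis}. Questions of convergence motivated by~\cite{MNPS} were
studied by Galvin, McKinley, Perkins, Sarantis, and Tetali~\cite{GMPST}. Our
argument involves only real derivatives of order at most $k+1$, so it neither
needs nor proves convergence. Isaev, McKay, and Zhang~\cite{IMZ} bounded the
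error in truncating the cumulant series of a function of independent variables,
under hypotheses on its mixed differences.

For subgraphs of random graphs, expansions beyond~\eqref{eq:janson} were obtained
by a different method by Wormald~\cite{Wormald} and by Stark and
Wormald~\cite{SW}. Jenssen, Perkins, Potukuchi, and Simkin~\cite{JPPS} recently
found the first-order asymptotics of $\log\Pr[X=0]$ in part of the denser,
critical regime.

\section{Proofs of Theorems~\ref{thm:mnps} and~\ref{thm:clean}}
\label{sec:deductions}

\begin{proof}[Proof of Theorem~\ref{thm:mnps} from Theorem~\ref{thm:main}]
  Taking $V=\{i\}$ in the definition of $\rho_{k+1}$ shows that
  $\E[X_i]\le\rho_{k+1}\le1-\eps$. Hence Theorem~\ref{thm:main} applies, and we
  may take $K=\lceil((k+1)/\eps)^{k+1}\rceil$, which is at least $k+1$.
\end{proof}

For Theorem~\ref{thm:clean}, we show that the terms $\delta_2,\dotsc,\delta_k$
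are always dominated by the other two.

\begin{lemma}\label{lem:delta}
  For all $\Gamma$, $\p$, and $k\ge1$, we have
  $\delta_1+\dotsb+\delta_k\le2^{k-1}\delta_1+(2^{k+1}-2)\Delta_{k+1}$.
\end{lemma}

\begin{proof}
  Let $H$ be the random subgraph of $G_\Gamma$ induced by $\{i:X_i=1\}$, and
  give each cluster $V$ the weight $\max_{i\in V}\E[X_i]\le1$. Since $V$ lies in
  $H$ with probability $\Delta(V)$, the left-hand side is the expected total
  weight of the clusters in $H$ of size at most $k$. Each of these lies in a
  single component of $H$.

  If that component has at most $k$ vertices, charge the cluster to a vertex that
  attains its weight. No vertex of $H$ is charged more than $2^{k-1}$ times, so
  these clusters have total weight at most $2^{k-1}\sum_iX_i\E[X_i]$. Every other
  cluster under consideration can be grown, one neighbour at a time, into a
  cluster of size $k+1$ in $H$. A set of size $k+1$ has $2^{k+1}-2$ non-empty
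  proper subsets, so these clusters have total weight at most
  $(2^{k+1}-2)\sum_{W\in\cC_{k+1}}\prod_{i\in W}X_i$. Now take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clean} from Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:delta},
  \[
    \delta_1+\dotsb+\delta_k+\Delta_{k+1}\le2^{k+1}(\delta_1+\Delta_{k+1}).
    \qedhere
  \]
\end{proof}

\begin{remark}
  Since $\E[X_i]\le\max_\omega p_\omega$, Theorem~\ref{thm:clean} with $\eps=1/2$
  contains the estimates for $\Pr[X=0]$ in \cite[Theorems~9 and~10]{MNPS}. The
  latter theorem also includes a criterion for $\Delta_{k+1}=o(1)$. We do not use
  it, but for completeness we give a version of the count from~\cite{MNPS} that
  proves it. Suppose that all $p_\omega$ equal $p=o(1)$ and that all edges have
  size at most $r$. Suppose also that, for each $j\ge1$, every non-empty
  $A\subseteq\Omega$ lies in at most $|\Omega|^{-\eta}p^{-j}$ edges of size
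  $|A|+j$. Here $r$ and $\eta>0$ are fixed. The claim is that $\Delta_m=o(1)$ for
  some $m=m(r,\eta)\ge2$.

  Let $s_0=\lceil r/\eta\rceil+1$ and $m=2^{rs_0}$. The union $U$ of the edges of
  a cluster of size $m$ has at least $m$ subsets, so $rs_0\le|U|\le rm$. By
  connectivity, $U$ is the union of a sequence of $s$ of these edges in which
  every edge after the first meets the union of its predecessors without being
  contained in it. Necessarily $s_0\le s\le m$, and each sequence arises from at
  most $2^{2^{rm}}$ clusters. Classify each edge after the first by its
  intersection with that union and by its number of new vertices. This shows that
  the sum of $p^{|U|}$ over all such sequences of length $s$ is at most
  $|\Omega|^rp\,(r2^{rm}|\Omega|^{-\eta})^{s-1}=O(p)$. Hence $\Delta_m=O(p)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assume that $\E[X_i]\le1-\eps$ for all $i$, and set $C=((k+1)/\eps)^{k+1}$. For
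$t\in[0,1]^N$, define
\[
  Z(t)=\E\Big[\prod_{j\in[N]}(1-t_jX_j)\Big]
  \qquad\text{and}\qquad f(t)=\log Z(t).
\]
Each factor $1-t_jX_j$ is a non-negative, non-increasing function of $\Omega_\p$
with mean at least $\eps$. By the Harris inequality, the polynomial $Z$ is
therefore at least $\eps^N$ on $[0,1]^N$, and so $f$ is smooth there. Writing
$\one_S$ for the indicator vector of $S\subseteq[N]$, we have
\[
  f(0)=0\qquad\text{and}\qquad f(\one_{[N]})=\log\Pr[X=0].
\]
Let $\partial_i=\partial/\partial t_i$ and $\partial_W=\prod_{i\in W}\partial_i$,
with $\partial_\emptyset f=f$. The first lemma collects all that we need to know
about $f$.

\begin{lemma}\label{lem:derivatives}
  Let $W\subseteq[N]$ be non-empty.
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item\label{it:local} If no element of $S\subseteq[N]\setminus W$ has a
      neighbour in $W$, then
      \[
        \partial_Wf(\one_S)=\partial_Wf(0)=(-1)^{|W|}\kappa(W).
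      \]
    \item\label{it:first} If $|W|\le k+1$, then $|\partial_Wf|\le C\Delta(W)$ on
      $[0,1]^N$.
    \item\label{it:second} If $|W|\le k$ and $i\in W$, then
      $|\partial_i\partial_Wf|\le C\delta(W)$ on $[0,1]^N$.
  \end{enumerate}
\end{lemma}

The second lemma extends the theorem from $f$ to its derivatives, which makes an
induction possible. For disjoint $V,S\subseteq[N]$, let $\cC(V,S)$ be the family
of clusters $W$ with $V\subsetneq W\subseteq V\cup S$. Define a remainder $R$ and
an error bound $B$ by
\begin{align*}
  R(V,S)&=\partial_Vf(\one_S)-\partial_Vf(0)
    -\sum_{\substack{W\in\cC(V,S)\\|W|\le k}}\partial_Wf(0),\\
  B(V,S)&=\sum_{\substack{W\in\cC(V,S)\\|W|\le k}}\delta(W)
    +\sum_{\substack{W\in\cC(V,S)\\|W|=k+1}}\Delta(W).
\end{align*}

\begin{lemma}\label{lem:induction}
  If $V$ is empty or a cluster of size at most $k$, and
  $S\subseteq[N]\setminus V$, then
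  \[
    |R(V,S)|\le C\cdot B(V,S).
  \]
\end{lemma}

Theorem~\ref{thm:main} is the case $V=\emptyset$ and $S=[N]$. Indeed,
$\cC(\emptyset,[N])$ is the family of all clusters, so
$B(\emptyset,[N])=\delta_1+\dotsb+\delta_k+\Delta_{k+1}$, and
Lemma~\ref{lem:derivatives}\ref{it:local} gives
\[
  R(\emptyset,[N])=\log\Pr[X=0]-\sum_{j=1}^k(-1)^j\kappa_j.
\]

\subsection{Proof of Lemma~\ref{lem:derivatives}}

For any $m\ge1$ and any indices $i_1,\dotsc,i_m$, not necessarily distinct, the
chain rule gives
\begin{equation}\label{eq:chain}
  \partial_{i_1}\dotsm\partial_{i_m}f
  =\sum_{\pi\in\Pi([m])}(-1)^{|\pi|-1}(|\pi|-1)!
   \prod_{Q\in\pi}\frac{\big(\prod_{a\in Q}\partial_{i_a}\big)Z}{Z}.
\end{equation}
(To check this by induction, note that a further derivative acts either on a
numerator, which adds $m+1$ to a part of $\pi$, or on $Z^{-|\pi|}$, which creates
the part $\{m+1\}$ and a factor $-|\pi|$.) The absolute values of the
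coefficients add up to at most $\sum_\pi|\pi|!\le m^m$, because an ordered
partition of $[m]$ can be encoded by a map $[m]\to[m]$.

We start with~\ref{it:local}. Since $Z(0)=1$ and
$\partial_PZ(0)=(-1)^{|P|}\Delta(P)$, formula~\eqref{eq:chain} yields
$\partial_Wf(0)=(-1)^{|W|}\kappa(W)$. The families $(X_j)_{j\in W}$ and
$(X_j)_{j\in S}$ depend on disjoint subsets of $\Omega$, so they are independent.
Hence $f(t+\one_S)=f(t)+f(\one_S)$ for every $t\in[0,1]^N$ supported on $W$.
Applying $\partial_W$ at $t=0$ gives $\partial_Wf(\one_S)=\partial_Wf(0)$.

For the other two parts, we first bound a single factor in~\eqref{eq:chain}.
Given a non-empty $P\subseteq[N]$, let $Y=\prod_{j\notin P}(1-t_jX_j)$, which is
non-negative and non-increasing. The Harris inequality gives both
\[
  |\partial_PZ|=\E\Big[Y\prod_{j\in P}X_j\Big]\le\Delta(P)\,\E[Y]
  \qquad\text{and}\qquad
  Z=\E\Big[Y\prod_{j\in P}(1-t_jX_j)\Big]\ge\eps^{|P|}\,\E[Y],
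\]
and therefore
\begin{equation}\label{eq:ratio}
  |\partial_PZ|/Z\le\eps^{-|P|}\Delta(P).
\end{equation}
Next, if $P_1,\dotsc,P_\ell$ are non-empty sets with union $W$, then
\begin{equation}\label{eq:moments}
  \Delta(P_1)\dotsm\Delta(P_\ell)\le
  \begin{cases}
    \Delta(W)&\text{always},\\
    \delta(W)&\text{if some $i$ lies in two of the sets.}
  \end{cases}
\end{equation}
Indeed, $\Delta(P)$ is the product of $p_\omega$ over all
$\omega\in\bigcup_{j\in P}\gamma_j$. Every $\omega\in\bigcup_{j\in W}\gamma_j$
thus contributes at least one factor $p_\omega$ to the left-hand side. In the
second case every $\omega\in\gamma_i$ contributes at least two, so the left-hand
side is at most $\Delta(W)\E[X_i]\le\delta(W)$.

To prove~\ref{it:first}, apply~\eqref{eq:chain} to a list of the $m=|W|$ elements
of $W$. By~\eqref{eq:ratio} and~\eqref{eq:moments}, each product has absolute
value at most $\eps^{-m}\Delta(W)$. Thus
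$|\partial_Wf|\le(m/\eps)^m\Delta(W)\le C\Delta(W)$.

To prove~\ref{it:second}, append a second copy of $i$ to the list, so that
$m=|W|+1\le k+1$. As $\partial_i^2Z=0$, only the partitions that separate the two
copies contribute to~\eqref{eq:chain}. For these, \eqref{eq:ratio} and the second
case of~\eqref{eq:moments} apply, and so
$|\partial_i\partial_Wf|\le(m/\eps)^m\delta(W)\le C\delta(W)$. \qed

\subsection{Proof of Lemma~\ref{lem:induction}}

We use induction on $|S|$, for all $V$ simultaneously. Suppose first that there
is no $i\in S$ for which $V\cup\{i\}$ is a cluster. Then either $S$ is empty, or
$V$ is non-empty and has no neighbours in $S$. In both cases $\cC(V,S)$ is empty
and $R(V,S)=0$, trivially in the first case and by
Lemma~\ref{lem:derivatives}\ref{it:local} in the second.

Otherwise, choose such an $i$ and put $V'=V\cup\{i\}$ and $S'=S\setminus\{i\}$.
Sorting the clusters by whether they contain $i$, we obtain the disjoint union
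\begin{equation}\label{eq:split}
  \cC(V,S)=\cC(V,S')\sqcup\{V'\}\sqcup\cC(V',S').
\end{equation}
For $x\in[0,1]$, let $g(x)=\partial_Vf(\one_{S'}+x\one_{\{i\}})$. The derivatives
$g'(x)$ and $g''(x)$ are the values of $\partial_{V'}f$ and
$\partial_i\partial_{V'}f$ at the same point.

If $|V|<k$, then~\eqref{eq:split} gives
\begin{align*}
  R(V,S)&=R(V,S')+R(V',S')+\big(g(1)-g(0)-g'(0)\big),\\
  B(V,S)&=B(V,S')+B(V',S')+\delta(V').
\end{align*}
By Taylor's theorem and Lemma~\ref{lem:derivatives}\ref{it:second}, we have
$|g(1)-g(0)-g'(0)|\le\max|g''|\le C\delta(V')$. The claim now follows from the
induction hypothesis for $(V,S')$ and $(V',S')$.

If $|V|=k$, then the sums in $R(V,S)$ and $R(V,S')$ are empty, and all members of
$\cC(V',S')$ have more than $k+1$ elements. Hence
\begin{align*}
  R(V,S)&=R(V,S')+\big(g(1)-g(0)\big),\\
  B(V,S)&=B(V,S')+\Delta(V').
\end{align*}
By the mean value theorem and Lemma~\ref{lem:derivatives}\ref{it:first}, we have
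$|g(1)-g(0)|\le\max|g'|\le C\Delta(V')$. The claim follows from the induction
hypothesis for $(V,S')$. \qed

\end{document}
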